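# A short proof of the random Ruelle theorem for countable Markov shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stadlbauer proved a Ruelle–Perron–Frobenius theorem with exponential convergence for random countable Markov shifts with big images and preimages. We give a short, self-contained proof of the whole theorem, including the existence of the eigendata and the pressure formula, under weaker integrability assumptions. The main observation is that if one image of the transfer operator dominates another at a single point, then it almost dominates it everywhere, with an error that multiplies under composition. Besides elementary measure theory, we use only Birkhoff's ergodic theorem and Kolmogorov's extension theorem.

## 1. The theorem

Let $\theta$ be an ergodic automorphism of a probability space $(\Omega,\mathcal F,P)$. For each $\omega$ we are given, measurably, a nonempty alphabet $W_\omega\subset\mathbb N$ and a $0$–$1$ transition matrix on $W_\omega\times W_{\theta\omega}$ with no zero row or column. A word or sequence $x_0x_1\ldots$ is *$\omega$-admissible* if $x_i\in W_{\theta^i\omega}$ and the matrix at $\theta^i\omega$ allows $x_ix_{i+1}$, for each $i$.

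Let $X_\omega$ be the set of $\omega$-admissible sequences, and let $[w]\subset X_\omega$ be the cylinder of a word $w$. We write $T$ both for the shift $X_\omega\to X_{\theta\omega}$ and for the skew product on $X=\{(\omega,x):x\in X_\omega\}$.

Fix $r\in(0,1)$ and put $d(x,y)=r^{\min\{i\ge 0:\,x_i\ne y_i\}}$. Thus $d\le1$, with equality exactly when $x_0\ne y_0$. For $f:X_\omega\to\mathbb R$, let $D(f)$ be its Lipschitz constant and $\|f\|_L=\|f\|_\infty+D(f)$. Let $\operatorname{var}_k f$ be the supremum of its oscillations on cylinders of length $k$.

A measurable potential $\varphi:X\to\mathbb R$ defines the operators
$$
L_\omega f(x)=\sum_{a:\,ax\in X_\omega}e^{\varphi_\omega(ax)}f(ax)\quad(x\in X_{\theta\omega}),
\qquad L^n_\omega=L_{\theta^{n-1}\omega}\cdots L_\omega .
$$
We assume the following for almost every $\omega$.

* **(H1) Mixing.** Let $a\in W_\omega$ and $j\in\mathbb N$. For all large $n$ with $j\in W_{\theta^n\omega}$, there is an $\omega$-admissible word $a\ldots j$ of length $n+1$.
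* **(H2) Big images and preimages.** There are a fixed finite set $I\subset\mathbb N$ and fixed sets $\Omega_{\rm bi},\Omega_{\rm bp}$ of positive measure with these properties. If $\theta\omega\in\Omega_{\rm bi}$, every letter of $W_\omega$ has a successor in $I$. If $\theta\omega\in\Omega_{\rm bp}$, every letter of $W_{\theta\omega}$ has a predecessor in $I$.
* **(H3) Regularity.** We have $\operatorname{var}_k\varphi_\omega\le\kappa(\omega)r^k$ for $k\ge2$, where $\log^+\kappa\in L^1(P)$. Moreover, $\operatorname{var}_1\varphi_\omega<\infty$ if $\theta\omega\in\Omega_{\rm bi}\cup\Omega_{\rm bp}$.
* **(H4) Summability.** $\sigma(\omega):=\|\log L_\omega1\|_\infty<\infty$.

Put
$$
\beta_\omega=\sum_{k\ge1}\kappa(\theta^{-k}\omega)r^k,\qquad b_\omega=\beta_\omega+\frac1{1-r}.
$$
By Borel–Cantelli, almost surely $\kappa(\theta^j\omega)=O(e^{\epsilon|j|})$ for $j\in\mathbb Z$, for every $\epsilon>0$. So the series converges, and
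$$
(b_{\theta^n\omega})^{1/n}\to1\qquad(n\to\infty).\tag{1}
$$

**Theorem.** *Assume (H1)–(H4). There are a random variable $\lambda_\omega>0$, a measurable family of functions $h_\omega>0$, and a random probability measure $\mu_\omega$ with support $X_\omega$, for which (a)–(e) hold almost surely. We write*
$$
\Lambda_n(\omega)=\lambda_\omega\cdots\lambda_{\theta^{n-1}\omega},\qquad
\nu_\omega=h_\omega\mu_\omega,\qquad
\tilde L^n_\omega f=\frac{L^n_\omega(fh_\omega)}{\Lambda_n(\omega)h_{\theta^n\omega}} .
$$

**(a)** *$L_\omega h_\omega=\lambda_\omega h_{\theta\omega}$, $\;L_\omega^*\mu_{\theta\omega}=\lambda_\omega\mu_\omega$ and $\mu_\omega(h_\omega)=1$. The function $\log h_\omega$ is bounded, and $\operatorname{var}_k\log h_\omega\le\beta_\omega r^k$ for $k\ge1$.*

**(b)** *There are a constant $s\in(0,1)$ and finite random variables $\varepsilon_n$, with $\varepsilon_n(\omega)=o(s^n)$ and $\varepsilon_n(\theta^{-n}\omega)=o(s^n)$, such that for all $n$ and all Lipschitz $f$ on $X_\omega$,*
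$$
\big\|\tilde L^n_\omega f-\nu_\omega(f)\big\|_L\le\varepsilon_n(\omega)D(f),\tag{2}
$$
$$
\Big\|\frac{L^n_\omega f}{\Lambda_n(\omega)h_{\theta^n\omega}}-\mu_\omega(f)\Big\|_L\le\varepsilon_n(\omega)K_\omega\|f\|_L,
\qquad K_\omega=\|1/h_\omega\|_L<\infty.\tag{3}
$$

**(c)** *The measure $d\nu=d\nu_\omega\,dP$ is $T$-invariant and ergodic.*

**(d)** *The family $\mu_\omega$ is the only random probability measure with $L^*_\omega\mu_{\theta\omega}$ proportional to $\mu_\omega$. The family $\nu_\omega$ is the only one with $\tilde L_\omega^*\nu_{\theta\omega}=\nu_\omega$. Every measurable $g:X\to[0,\infty)$ with $L_\omega g_\omega=\lambda_\omega g_{\theta\omega}$ is $\nu$-almost everywhere a constant multiple of $h$.*

**(e)** *If $\sigma\in L^1(P)$, then $\log\lambda\in L^1(P)$ and, for every $a\in W_\omega$,*
$$
\Big\|\frac1n\log L^n_\omega1_{[a]}-\int\log\lambda\,dP\Big\|_\infty\to0 .
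$$

### This contains Stadlbauer's theorems

Theorems 4.1 and 4.2 of [S2] assume (H1)–(H4) together with $\kappa,\sigma\in L^1(P)$. Their distortion constant is $B_\omega=e^{\beta_\omega}$.

* Parts (i)–(v) of Theorem 4.1, and the uniqueness in Theorem 4.2, follow from (a), (c) and (d), since $\beta_\omega\le B_\omega-1$.
* The Gurevič pressure $P_G(\varphi)$ is defined as the limit of $\frac1n\log L^n_\omega1_{[a]}$, evaluated at chosen points along a sequence of return times. So (e) gives $P_G(\varphi)=\int\log\lambda\,dP$.
* Part (vii) is (3), with $c^*_\omega=\sup_n\varepsilon_n(\omega)s^{-n}$.
* Part (vi) and Theorem 4.2 assert exponential bounds along random sequences $l_n,k_n$. They follow from (b) once $\varepsilon_{l_n}(\omega)\le ct^n$ and $\varepsilon_{k_n}(\theta^{-k_n}\omega)\le4B_\omega t^n$. For any $c>0$, this holds with $t=s$ and $l_n=k_n=n+n_0(\omega)$, for $n_0(\omega)$ large enough. A version along return times, with explicit constants, is given in Section 6.

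Uniqueness among measurable eigenfunctions must be read modulo null sets. On the full $2$-shift with constant potential, $1+1_E$ is an eigenfunction whenever $E=T^{-1}E$. For fibrewise continuous $g$, full support turns (d) into equality at every point of almost every fibre.

## 2. Earlier proofs, and what is new

For finite alphabets, the theorem goes back to Bogenschütz–Gundlach [BG] and Kifer [K]. In the generality above, the known proof has three stages.

1. The pressure is constructed using an almost subadditive ergodic theorem [DKS, S1].
2. The pair $(\lambda,\mu)$ is obtained from the divergence of a random power series, a tightness estimate and Crauel's random Prokhorov theorem [S1].
3. In [S2], $h$ is built from Gibbs estimates and the operator is normalised. Convergence is then proved by a coupling in an adapted metric, Kantorovich duality and optimal transport, following Hairer–Mattingly [HM].

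The transport method was developed further in [KLS, BS, SVZ]. The version in [SVZ], for finitely many maps under uniform hypotheses, no longer needs the eigendata in advance. It still uses a Doeblin–Fortet inequality, an adapted metric and optimal transport.

Proofs by cones, in neighbouring settings, follow two routes. One estimates a diameter in Hilbert's projective metric and invokes Birkhoff's contraction theorem [Bi]; see [L, CH]. The other repeatedly subtracts a common part from densities of equal mass, as Doeblin and Bowen did; see [Bo, MSU, MU, KKM]. The second route is elementary, but it needs the conformal measure first, in order to define mass. For countable random shifts, Mayer–Urbański [MU] obtain that measure from the random Prokhorov theorem, for a class in which big images fails.

**The new step is to replace "equal mass" by "equal value at one point at the final time".** The subtraction argument then applies directly to the unnormalised operators. It yields one inequality, (7) below, from which $\mu$, $h$ and convergence in Lipschitz norm all follow. The pressure formula is then a consequence.

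Thus stages 1 and 2 are no longer needed. The proof also uses no tightness argument, optimal transport, projective metric or Doeblin–Fortet inequality. As a by-product, $\kappa\in L^1$ is weakened to $\log^+\kappa\in L^1$, and $\sigma\in L^1$ is needed only for (e).

The cones and the idea of subtraction are classical, and Lemma 3 can be viewed as an elementary substitute for Birkhoff's contraction theorem. The connecting words in Lemma 1 are the usual ones [Sa, S1]. Normalising at a finite horizon also occurs in Doeblin arguments for non-conservative semigroups [BCG].

**Conventions.** We discard invariant null sets without comment. Suprema and infima over $X_\omega$ of measurable, fibrewise continuous functions are measurable in $\omega$, because they can be taken over the lexicographically least points of the cylinders.

## 3. A Harnack inequality

For $t\ge0$, let $C_\omega(t)$ be the convex cone of bounded functions $u\ge0$ on $X_\omega$ such that
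$$
u(x)\ge e^{-t\,d(x,y)}u(y)\qquad\text{whenever }x_0=y_0 .
$$
Set $C_\omega=C_\omega(b_\omega)$. A product of elements of $C_\omega(t)$ and $C_\omega(t')$ lies in $C_\omega(t+t')$. So does their quotient, if the denominator is bounded away from zero. For $u\in C_\omega(t)$ with $t\ge1$, the definition gives
$$
u(y)-u(x)\le u(y)\min\{1,\,t\,d(x,y)\}\qquad\text{for all }x,y.\tag{4}
$$
In particular, the elements of these cones are Lipschitz.

By (H4), $L_\omega$ preserves boundedness and the property of being bounded away from zero. If $x_0=y_0$, then $x$ and $y$ have the same predecessors $a$, and
$$
d(ax,ay)=r\,d(x,y),\qquad|\varphi_\omega(ax)-\varphi_\omega(ay)|\le\kappa(\omega)\,r\,d(x,y).
$$
Since $\beta_{\theta\omega}=r(\kappa(\omega)+\beta_\omega)$, comparing the sums term by term gives
$$
L_\omega C_\omega(\beta_\omega)\subset C_{\theta\omega}(\beta_{\theta\omega}),\qquad
L_\omega C_\omega\subset C_{\theta\omega}(b_{\theta\omega}-1)\subset C_{\theta\omega}.\tag{5}
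$$

Hypotheses (H1) and (H2) enter only through the next two lemmas.

**Lemma 1.** *If $w$ is $\omega$-admissible, then $\inf L^n_\omega1_{[w]}>0$ for all large $n$ with $\theta^n\omega\in\Omega_{\rm bp}$.*

*Proof.* Let $n$ be large, with $\theta^n\omega\in\Omega_{\rm bp}$. By (H1), for each $j\in I\cap W_{\theta^{n-1}\omega}$ we can extend $w$ to an admissible word $w^j$ of length $n$ ending in $j$. By (H2), every $x\in X_{\theta^n\omega}$ has a preimage $w^jx$.

The sum $\sum_{k<n}\varphi_{\theta^k\omega}\circ T^k$ is bounded on each of the finitely many cylinders $[w^j]$. Indeed, by (H3), its first $n-1$ terms are controlled by $\operatorname{var}_2$ and its last term by $\operatorname{var}_1$. So the weights of these preimages are bounded away from zero. ∎

**Lemma 2.** *There are integers $N,M\ge1$ and a set $G$ with $P(G)>0$ such that, for $\omega\in G$,*
$$
b_{\theta^N\omega}\le M\qquad\text{and}\qquad\sup L^N_\omega u\le M\inf L^N_\omega u\quad\text{for all }u\in C_\omega .
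$$

*Proof.* Put
$$
R_n(\omega)=\sup_{a\in W_\omega}\frac{\sup L^n_\omega1_{[a]}}{\inf L^n_\omega1_{[a]}}\in[1,\infty].
$$
Suppose $\theta\omega\in\Omega_{\rm bi}$. By Lemma 1 and ergodicity, there are $n$ and $\eta>0$ with $L^n_{\theta\omega}1_{[i]}\ge\eta$ for all $i\in I\cap W_{\theta\omega}$. Given $a\in W_\omega$, choose a successor $i\in I$ and let $m_a=\sup_{[a]}e^{\varphi_\omega}$. Then
$$
e^{-\operatorname{var}_1\varphi_\omega}\,m_a1_{[i]}\le L_\omega1_{[a]}\le m_a .
$$
Applying $L^n_{\theta\omega}$ gives
$$
R_{n+1}(\omega)\le\eta^{-1}e^{\operatorname{var}_1\varphi_\omega}\|L^n_{\theta\omega}1\|_\infty<\infty.
$$
Hence, for some integers $N,M$, the set
$$
G=\{\omega:\ e^{b_\omega}R_N(\omega)\le M,\ \ b_{\theta^N\omega}\le M\}
$$
has positive measure.

For $\omega\in G$ and $u\in C_\omega$, put $\bar u=\sum_a(\inf_{[a]}u)1_{[a]}$. Then $\bar u\le u\le e^{b_\omega}\bar u$. Summing over $a$ gives $L^N_\omega\bar u(x)\le R_N(\omega)L^N_\omega\bar u(y)$ for all $x,y$. Therefore $L^N_\omega u(x)\le M L^N_\omega u(y)$. ∎

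## 4. From one point to every point

Let $\tau\in[0,1]$. Say that $A=L^n_\omega$ **has defect $\tau$** if, for all $u,v\in C_\omega$,
$$
Au\ge Av\ \text{ at some point}\quad\Longrightarrow\quad Au-(1-\tau)Av\in C_{\theta^n\omega}.
$$
By (5), every $L^n_\omega$ has defect $1$. An operator with defect $\tau$ also has every larger defect. Put $\delta=1/(2M^3)$.

**Lemma 3.**

1. *If $A=L^n_\omega$ has defect $\tau$ and $A'=L^m_{\theta^n\omega}$ has defect $\tau'$, then $A'A$ has defect $\tau\tau'$.*
2. *If $\omega\in G$, then $L^N_\omega$ has defect $1-\delta$.*

*Proof.* 1. Suppose $A'(Au-Av)(z)\ge0$. This number is a nonempty sum of values of $Au-Av$ with positive weights, so $Au\ge Av$ at some point. Hence
$$
u_1=Au-(1-\tau)Av\qquad\text{and}\qquad v_1=\tau Av
$$
lie in $C_{\theta^n\omega}$. Since $u_1-v_1=Au-Av$, we have $A'u_1(z)\ge A'v_1(z)$. Therefore $C_{\theta^{n+m}\omega}$ contains
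$$
A'u_1-(1-\tau')A'v_1=A'Au-(1-\tau\tau')A'Av .
$$

2. Write $U=L^N_\omega u$, $V=L^N_\omega v$ and $b=b_{\theta^N\omega}$. If $U\ge V$ at some point, Lemma 2 gives
$$
U\ge M^{-2}V\ge2b\delta V\quad\text{everywhere}.
$$
In particular, $U-\delta V\ge0$. Let $x_0=y_0$ and $q=e^{-d(x,y)}$. By (5), $q^{b-1}U(y)\le U(x)$ and $V(y)\ge q^bV(x)$. Using Bernoulli's inequality $1-q^{2b}\le2b(1-q)$, we obtain
$$
\begin{aligned}
U(x)-q^bU(y)&\ge(1-q)U(x)\ge2b\delta(1-q)V(x)\\
&\ge\delta(1-q^{2b})V(x)\ge\delta\big(V(x)-q^bV(y)\big).
\end{aligned}
$$
This says that $U-\delta V\in C_{\theta^N\omega}$. ∎

Let $k$ be the number of $j\in\{0,\dots,n-N\}$ with $\theta^j\omega\in G$. At least $k/N$ of these $j$ lie in one residue class modulo $N$, and so start disjoint time blocks of length $N$. By Lemma 3, $L^n_\omega$ has defect
$$
\tau_n(\omega):=(1-\delta)^{k/N}.
$$
The ergodic theorem for $\theta$ and $\theta^{-1}$ gives
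$$
\lim_n\tau_n(\omega)^{1/n}=\lim_n\tau_n(\theta^{-n}\omega)^{1/n}=s_0:=(1-\delta)^{P(G)/N}<1.\tag{6}
$$

**Lemma 4.** *Suppose $L^n_\omega$ has defect $\tau$. Let $u,v\in C_\omega$ with $\inf v>0$, and put $F=L^n_\omega u/L^n_\omega v$. Then, for all $x,y$,*
$$
F(y)-F(x)\le\tau F(y)\min\{1,\,2b_{\theta^n\omega}\,d(x,y)\}.\tag{7}
$$
*Consequently, if $f$ is Lipschitz, $v\in C_\omega(\beta_\omega)$ and $\inf v>0$, then $F=L^n_\omega(fv)/L^n_\omega v$ satisfies*
$$
\sup F-\inf F\le2\tau D(f),\qquad D(F)\le4b_{\theta^n\omega}\,\tau D(f).\tag{8}
$$

*Proof.* Fix $y$. The images of $u$ and $F(y)v$ agree at $y$, so
$$
L^n_\omega u-(1-\tau)F(y)L^n_\omega v\in C_{\theta^n\omega}.
$$
Dividing by $L^n_\omega v$ shows that $F-(1-\tau)F(y)$ lies in $C_{\theta^n\omega}(2b_{\theta^n\omega})$. Its value at $y$ is $\tau F(y)$, so (4) gives (7).

Adding a constant to $f$ does not affect (8). Since $d\le1$, we may therefore assume $D(f)\le f\le2D(f)$. Then $f(y)\le f(x)(1+d(x,y))$, so $f\in C_\omega(1)$ and $fv\in C_\omega$. Also $F\le2D(f)$. Now apply (7) with $u=fv$. ∎

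## 5. Proof of the theorem

### The measure $\mu$ and the eigenvalue $\lambda$

For Lipschitz $f$, put
$$
Q^n_\omega f=\frac{L^n_\omega f}{L^n_\omega1},\qquad J_n(f)=[\inf Q^n_\omega f,\ \sup Q^n_\omega f].
$$
These intervals are nested, because the operators preserve inequalities. By (8) with $v=1$, the length of $J_n(f)$ is at most $2\tau_n(\omega)D(f)$, which tends to $0$. Define $\mu_\omega(f)$ to be their common point. This is a positive linear functional with $\mu_\omega(1)=1$.

To see that it is a measure, let $\xi_\omega$ be the lexicographically least point of $X_\omega$. Consider the probability measures $p_n(E)=Q^n_\omega1_E(\xi_{\theta^n\omega})$. If $E$ is any union of cylinders of length $k$, then $D(1_E)\le r^{-k}$. Thus $p_n(E)\to\mu_\omega(1_E)$ *uniformly* on the $\sigma$-algebra of such sets, and so the limit is countably additive there.

Kolmogorov's extension theorem now gives a Borel probability measure on the closed set $X_\omega\subset\mathbb N^{\mathbb N}$. It represents the functional, since each Lipschitz function is a uniform limit of linear combinations of these indicators. It is measurable in $\omega$ because the $p_n$ are. It has full support, because $\mu_\omega([w])\ge\inf Q^n_\omega1_{[w]}>0$ for suitable $n$, by Lemma 1.

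Set $\lambda_\omega=\mu_{\theta\omega}(L_\omega1)$, so that $|\log\lambda_\omega|\le\sigma(\omega)$. A Lipschitz $f$ lies in $C_\omega$ after adding a constant, so $L_\omega f$ is Lipschitz by (4) and (5). Letting $n\to\infty$ in
$$
Q^n_{\theta\omega}(L_\omega f)=Q^n_{\theta\omega}(L_\omega1)\cdot Q^{n+1}_\omega f
$$
gives $\mu_{\theta\omega}(L_\omega f)=\lambda_\omega\mu_\omega(f)$. Hence $L^*_\omega\mu_{\theta\omega}=\lambda_\omega\mu_\omega$.

If $\mu'$ is a random probability measure with $L^*_\omega\mu'_{\theta\omega}$ proportional to $\mu'_\omega$, then
$$
\mu'_\omega(f)=\frac{\mu'_{\theta^n\omega}(L^n_\omega f)}{\mu'_{\theta^n\omega}(L^n_\omega1)}\in J_n(f)
$$
for every $n$. So $\mu'=\mu$.

### The eigenfunction $h$

Let
$$
h_{n,\omega}=\frac{L^n_{\theta^{-n}\omega}1}{\Lambda_n(\theta^{-n}\omega)} .
$$
This function lies in $C_\omega(\beta_\omega)$ by (5), has bounded logarithm, and satisfies
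$$
\mu_\omega(h_{n,\omega})=1,\qquad L_\omega h_{n,\omega}=\lambda_\omega h_{n+1,\theta\omega}.
$$
For $m\ge n$, both $h_{m,\omega}$ and $h_{n,\omega}$ are images under $L^n_{\theta^{-n}\omega}$ of elements of $C_{\theta^{-n}\omega}$ that are bounded away from zero. By (7), their ratio $F=h_{m,\omega}/h_{n,\omega}$ satisfies
$$
\inf F\ge\big(1-\tau_n(\theta^{-n}\omega)\big)\sup F.
$$
Both functions have integral $1$, so $\inf F\le1\le\sup F$. Therefore
$$
\sup_{m\ge n}\|\log h_{m,\omega}-\log h_{n,\omega}\|_\infty\le-\log\big(1-\tau_n(\theta^{-n}\omega)\big)\longrightarrow0 .
$$
So $\log h_{n,\omega}$ converges uniformly to a bounded function $\log h_\omega$. The limit is measurable, and $h_\omega\in C_\omega(\beta_\omega)$. Passing to the limit in the two identities above proves (a).

### Exponential convergence

By (a), $\tilde L^n_\omega1=1$, and for bounded or nonnegative Borel $f$,
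$$
\nu_{\theta^n\omega}(\tilde L^n_\omega f)=\nu_\omega(f).\tag{9}
$$
Apply (8) with $v=h_\omega$, so that $F=\tilde L^n_\omega f$. By (9), $\nu_\omega(f)$ lies between $\inf F$ and $\sup F$. This gives (2) with
$$
\varepsilon_n(\omega)=6\,b_{\theta^n\omega}\,\tau_n(\omega).
$$
By (1) and (6), both $\varepsilon_n(\omega)$ and $\varepsilon_n(\theta^{-n}\omega)$ are $o(s^n)$ for every $s\in(s_0,1)$.

Inequality (3) is (2) applied to $f/h_\omega$, because $D(f/h_\omega)\le\|1/h_\omega\|_L\|f\|_L$. The norm $\|1/h_\omega\|_L$ is finite since $1/h_\omega\in C_\omega(\beta_\omega)$. This proves (b).

If $\nu'$ is a random probability measure with $\tilde L^*_\omega\nu'_{\theta\omega}=\nu'_\omega$, then (2) gives $\nu'_\omega(f)=\nu'_{\theta^n\omega}(\tilde L^n_\omega f)\to\nu_\omega(f)$. So $\nu'=\nu$.

### Ergodicity and uniqueness of $h$

Since $\tilde L_\omega(f\circ T)=f$, identity (9) shows that $\nu$ is invariant. The rest of (c) and (d) follows from one claim.

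*If $\psi:X\to[0,\infty)$ is measurable and $\tilde L_\omega\psi_\omega=\psi_{\theta\omega}$ almost everywhere, then $\psi$ is $\nu$-almost everywhere constant.*

For each $m\in\mathbb N$ we have $\tilde L_\omega\min(\psi_\omega,m)\le\min(\psi_{\theta\omega},m)$. By (9), both sides have the same integral with respect to $d\nu_{\theta\omega}\,dP$, so they agree almost everywhere. It therefore suffices to treat bounded $\psi$.

By (9), $\nu_\omega(\psi_\omega)$ is then $\theta$-invariant, hence equal to a constant $c$. Also by (9), $\tilde L^n_\omega$ does not increase $L^1$ norms. Since Lipschitz functions are dense in $L^1(\nu_\omega)$, (2) implies that almost surely
$$
\nu_{\theta^n\omega}\big(|\psi_{\theta^n\omega}-c|\big)=\nu_{\theta^n\omega}\big(|\tilde L^n_\omega\psi_\omega-c|\big)\longrightarrow0 .
$$
The $P$-integral of the left side equals $\int|\psi-c|\,d\nu$ for every $n$. Bounded convergence proves the claim.

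Taking $\psi=1_E$ with $T^{-1}E=E$ gives ergodicity. Taking $\psi=g/h$ gives the uniqueness of $h$. This completes (c) and (d).

### The pressure

Suppose $\sigma\in L^1(P)$. Since $|\log\lambda|\le\sigma$, the ergodic theorem gives $\frac1n\log\Lambda_n\to\int\log\lambda\,dP$. By (3),
$$
L^n_\omega1_{[a]}=\Lambda_n(\omega)\,h_{\theta^n\omega}\,\big(\mu_\omega([a])+o(1)\big)
$$
uniformly, and $\mu_\omega([a])>0$. It remains to show that $\rho(\omega)=\|\log h_\omega\|_\infty$ satisfies $\rho(\theta^n\omega)=o(n)$.

The equation $h_{\theta\omega}=L_\omega h_\omega/\lambda_\omega$ gives $\rho(\theta\omega)\le\rho(\omega)+2\sigma(\omega)$. Choose $\rho_0$ with $P(\rho\le\rho_0)>0$. For large $n$, let $m=m(n)\le n$ be the last time at which $\rho(\theta^m\omega)\le\rho_0$. These times have positive density by the ergodic theorem, so $m/n\to1$. The ergodic theorem for $\sigma$ now gives
$$
\rho(\theta^n\omega)\le\rho_0+2\sum_{m\le j<n}\sigma(\theta^j\omega)=o(n).
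$$
This proves (e), and the theorem. ∎

## 6. Explicit constants along return times

The purpose of the subsequences in [S2] is to obtain explicit constants. The same is available here. Call a time block $[j,j+N)$ *good* if $\theta^j\omega\in G$. Let $l_n$ and $k_n$ be the least integers for which $[0,l_n)$ and $[-k_n,0)$, respectively, contain $n$ disjoint good blocks.

The corresponding operators have defect $t^n$, where $t=1-1/(2M^3)$. Also $b_{\theta^{l_n}\omega}\le M$, because a good block ends at $l_n$. So (8) and (9) give
$$
\big\|\tilde L^{l_n}_\omega f-\nu_\omega(f)\big\|_L\le6M\,t^nD(f),\qquad
\big\|\tilde L^{k_n}_{\theta^{-k_n}\omega}f-\nu_{\theta^{-k_n}\omega}(f)\big\|_L\le6b_\omega\,t^nD(f).
$$
These constants are computed from the original potential and require no knowledge of $h$ or $\lambda$. We do not claim that the numerical rate improves on that of [S2].

## References

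[BCG] V. Bansaye, B. Cloez, P. Gabriel, *Ergodic behavior of non-conservative semigroups via generalized Doeblin's conditions*, arXiv:1710.05584.

[BG] T. Bogenschütz, V. M. Gundlach, *Ruelle's transfer operator for random subshifts of finite type*, Ergodic Theory Dynam. Systems 15 (1995), 413–447.

[Bi] G. Birkhoff, *Extensions of Jentzsch's theorem*, Trans. Amer. Math. Soc. 85 (1957), 219–227.

[Bo] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

[BS] M. Bessa, M. Stadlbauer, *On the Lyapunov spectrum of relative transfer operators*, arXiv:1108.3746.

[CH] V. Climenhaga, G. Hemenway, *A nonstationary Ruelle–Perron–Frobenius theorem*, arXiv:2509.25467.

[DKS] M. Denker, Y. Kifer, M. Stadlbauer, *Thermodynamic formalism for random countable Markov shifts*, Discrete Contin. Dyn. Syst. 22 (2008), 131–164; corrigendum, 35 (2015), 593–594.

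[HM] M. Hairer, J. C. Mattingly, *Spectral gaps in Wasserstein distances and the 2D stochastic Navier–Stokes equations*, Ann. Probab. 36 (2008), 2050–2091.

[K] Y. Kifer, *Thermodynamic formalism for random transformations revisited*, Stoch. Dyn. 8 (2008), 77–102.

[KKM] A. Korepanov, Z. Kosloff, I. Melbourne, *Explicit coupling argument for nonuniformly hyperbolic transformations*, arXiv:1602.03795.

[KLS] B. Kloeckner, A. Lopes, M. Stadlbauer, *Contraction in the Wasserstein metric for some Markov chains, and applications to the dynamics of expanding maps*, Nonlinearity 28 (2015), 4117–4137.

[L] C. Liverani, *Decay of correlations*, Ann. of Math. 142 (1995), 239–301.

[MSU] V. Mayer, B. Skorulski, M. Urbański, *Distance expanding random mappings, thermodynamic formalism, Gibbs measures, and fractal geometry*, arXiv:0805.4580.

[MU] V. Mayer, M. Urbański, *Countable alphabet random subshifts of finite type with weakly positive transfer operator*, arXiv:1505.05645.

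[S1] M. Stadlbauer, *On random topological Markov chains with big images and preimages*, Stoch. Dyn. 10 (2010), 77–95; corrected version, arXiv:0904.4630.

[S2] M. Stadlbauer, *Coupling methods for random topological Markov chains*, Ergodic Theory Dynam. Systems 37 (2017); arXiv:1312.6033.

[Sa] O. Sarig, *Existence of Gibbs measures for countable Markov shifts*, Proc. Amer. Math. Soc. 131 (2003), 1751–1758.

[SVZ] M. Stadlbauer, P. Varandas, X. Zhang, *Quenched and annealed equilibrium states for random Ruelle expanding maps and applications*, arXiv:2004.04763.
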